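\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
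\newcommand{\cW}{\mathcal{W}}
\newcommand{\scG}{\mathscr{G}}
\newcommand{\scP}{\mathscr{P}}
\newcommand{\scT}{\mathscr{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dS}{\,d\|\Sigma\|}
\DeclareMathOperator{\II}{I\!I}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\spt}{spt}

\title[A short proof of non-persistence]
{A short proof of the non-persistence of strongly isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carlotto, Li and Wang proved that, for a generic smooth metric on a closed
$N$-manifold, a stationary integral varifold whose singular points are all strongly
isolated can only have links of Morse index $N$. In codimension one such a varifold is
therefore smooth. We give a short proof of their theorem, in every dimension and
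codimension. Apart from textbook material it uses only Allard's regularity theorem and
Simon's uniqueness theorem for tangent cones. The separability of a space of continuous
paths takes the place of cone decompositions, and a pointwise Taylor estimate for the
area integrand takes the place of the growth estimates near the singular points.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}

\subsection{Context and motivation}
The spherical suspension of the Clifford torus is a minimal hypersurface of the round
four-sphere with two conical points. It is the limit of the embedded minimal
hyperspheres found by Hsiang \cite{Hsi83} in 1983, and Neves asked whether this
configuration survives a small change of the metric (see \cite[Section 1.1]{CLW24}).
Carlotto, Li and Wang \cite{CLW24} showed that generically it does not. They deduced this
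from a general theorem on the conical singularities that a generic metric can support,
which assumes no stability and places no restriction on the codimension.

Their proof is long, largely because it organizes singular minimal submanifolds into
compact families and needs estimates that are uniform on each family. The purpose of this
article is to show that compactness is not needed, and that without it the theorem can be
proved in a few pages.

\subsection{Main results}
A singular point of a stationary varifold is called strongly isolated if one of its
tangent cones has multiplicity one and a smooth link; see Definition \ref{def:SI}. We
shall prove the following statement, which is \cite[Theorem 1.1]{CLW24}.

\begin{theorem}[Carlotto--Li--Wang]\label{thm:Main}
Let $M$ be a closed smooth manifold of dimension $N\geq 3$. In the space of smooth
Riemannian metrics on $M$ there is a countable intersection $\scG_0$ of open dense sets
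such that, if $g\in\scG_0$, $2\leq n<N$, and $V$ is a $g$-stationary integral
$n$-varifold in $M$, then one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $V$ has no singular points;
\item some singular point of $V$ fails to be strongly isolated;
\item each singular point of $V$ is strongly isolated, and the link of its tangent cone
has Morse index exactly $N$.
\end{enumerate}
\end{theorem}

As in \cite{CLW24}, the last alternative disappears for hypersurfaces.

\begin{corollary}\label{cor:Codim1}
If $g\in\scG_0$, then a $g$-stationary integral $(N-1)$-varifold whose singular points
are all strongly isolated is smooth.
\end{corollary}

The same proof gives genericity inside each conformal class (Remark
\ref{rem:Conformal}). For the applications to nearly round four-spheres we refer to
\cite[Section 5]{CLW24}.

\subsection{Previous work}
Generic regularity of area-minimizing hypersurfaces goes back to Hardt--Simon
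\cite{HS85} and N.~Smale \cite{Sma93} in ambient dimension eight, and has been extended
up to dimension eleven \cite{CMS23,CMSW25}. The line of work relevant here starts instead
from White's bumpy metrics theorem \cite{Whi91}, which applies the Sard--Smale theorem
\cite{Sma65} to the space of pairs formed by a metric and a smooth minimal submanifold.
Li and Wang \cite{LW22} carried this scheme over to singular, locally stable minimal
hypersurfaces in dimension eight, with the help of Edelen's cone decomposition
\cite{Ede24}. The proof in \cite{CLW24}, the only earlier proof of Theorem
\ref{thm:Main} known to us, develops their method. X.~Li \cite{Li26} has adapted it to
harmonic maps. In the opposite direction, Carlotto, Li and Wang \cite{CLW26} have shown
that singular varifolds as in (iii) do exist for open sets of metrics.

There is also a deformation theory of conically singular calibrated submanifolds, in which
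the singular points are allowed to move. See Joyce \cite{Joy04} for special Lagrangians,
and Bera \cite{Ber23} for associatives, where an index count excludes certain cones
generically.

\subsection{Approach}
The outline is that of \cite{LW22,CLW24}: an index formula, a local statement of Sard
type, and a countable covering. From \cite{CLW24} we also take the choice of a weight
$\tau$ slightly smaller than one, the use of conformal changes to fill the cokernel, and
the idea of concluding by a dimension count for a Lipschitz map.

Let $\Sigma$ be minimal with $Q$ strongly isolated singular points, and let $m$ be the sum
of the Morse indices of its links. At the weight $\tau$ the Jacobi operator has Fredholm
index $-m$. Moving the singular points provides $NQ$ further parameters, so $\Sigma$
should not persist when $m>NQ$. The index formula is derived in \cite[Section 3]{CLW24}
from the theory of Lockhart and McOwen \cite{LM85}. We include a direct proof, by
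separation of variables as in \cite{CHS84}. For harmonic maps, a computation that avoids
\cite{LM85} by splitting the operator into blocks was given in \cite{Li26}.

The simplification lies in the other two steps.

\emph{The local statement.} We bring the singular points of nearby submanifolds back to
those of $\Sigma$ by diffeomorphisms, a familiar device (compare \cite{Joy04},
\cite[Appendix D]{CLW24} and \cite{CLW26}). We then consider graphs over $\Sigma$ that are
small in the scale-invariant $C^1$ norm, but measure the difference of two graphs in the
weaker Sobolev norm of weight $\tau$. For the equation in divergence form, Taylor's
formula shows that the nonlinear terms have a small Lipschitz constant in this weaker norm.
One Lyapunov--Schmidt inequality then shows that the metrics admitting such a minimal graph
form a nowhere dense set. This replaces the three-circle inequalities, the comparison of
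graphs over different submanifolds, the limiting Jacobi fields and the induction on the
nullity in \cite[Section 4 and Appendices B, D]{CLW24}.

\emph{The covering.} The dilations of $\Sigma$ about a singular point form a path of
varifolds, parametrized by the scale $s\in(0,1]$. Simon's theorem says that this path
extends continuously to $s=0$. Continuous paths on $[0,1]$ form a separable space under
uniform convergence, and by Allard's theorem uniformly close paths give submanifolds that
are graphical at all scales at once. The countable covering thus follows from Lindel\"of's
theorem, just as it does for smooth submanifolds (see \cite[Section 2]{Whi19}). This
replaces the quantitative uniqueness of tangent cones and the cone decompositions in
\cite[Appendices C, E]{CLW24}.

No result of \cite{CLW24}, \cite{LW22}, \cite{Ede24} or \cite{LM85} is used below.

\subsection{Organization of the paper}
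Section \ref{sec:Prelim} states the theorems of Allard and Simon and fixes the notation.
Section \ref{sec:Index} contains the index formula. The local statement and the covering
are proved in Section \ref{sec:Meager}, and Section \ref{sec:Proof} draws the conclusions.

\section{Notation, setup and preliminary facts}\label{sec:Prelim}

We fix $M$ and $2\leq n<N$. Let $\scT$ be the separable Fr\'echet space of smooth
symmetric $2$-tensors on $M$, and let $\scG\subset\scT$ be the open set of Riemannian
metrics. The $C^k$ norms on $\scT$ refer to a fixed background metric.

We write $|\Gamma|$ for the multiplicity one varifold of a submanifold $\Gamma$; see
\cite{SimBook} for the basic theory. A change of metric multiplies $|\Gamma|$ by a positive
continuous function on the Grassmann bundle. Hence the statement
$|\Gamma_j|\to|\Gamma|$ has the same meaning whether areas are measured in a fixed metric
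or in a locally uniformly convergent sequence of metrics.

\subsection{Strongly isolated singularities}

\begin{definition}\label{def:SI}
Let $V$ be a stationary integral $n$-varifold in $(M,g)$. Its \textbf{regular set}
$\Reg V$ consists of the points of $\spt\|V\|$ near which $\spt\|V\|$ is an embedded
$n$-dimensional $C^2$ submanifold, and $\Sing V=\spt\|V\|\setminus\Reg V$. A point
$p\in\Sing V$ is \textbf{strongly isolated} if some tangent cone of $V$ at $p$ has the form
$|\bC|$, where $\bC$ is the cone over a smooth, closed, embedded, possibly disconnected
submanifold of the unit sphere of $T_pM$. This submanifold is the \textbf{link}.
\end{definition}

We rely on two results. The first is the usual sequential form of Allard's theorem, which
incorporates the monotonicity formula and Schauder estimates.

\begin{theorem}[Allard \cite{All72}]\label{thm:Allard}
Let $g_j\to g$ be Riemannian metrics converging in $C^\infty_{loc}$ on a manifold $U$. Let
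$V_j$ be $g_j$-stationary integral $n$-varifolds in $U$ with $V_j\to|\Gamma|$, where
$\Gamma$ is a smooth, properly embedded submanifold of $U$. Then the convergence is smooth:
in each relatively compact open subset of $U$, and for large $j$, $V_j$ is the multiplicity
one varifold of a normal graph over a domain in $\Gamma$, and the sections defining these
graphs tend to zero with all their derivatives.
\end{theorem}

\begin{theorem}[Simon {\cite[Theorem 5]{Sim83}}, see also \cite{Sim85}]\label{thm:Simon}
A stationary integral varifold in a smooth Riemannian manifold has only one tangent cone at
each strongly isolated singular point.
\end{theorem}

All our charts will be diffeomorphisms onto $\R^N$, with coordinate $y$. A chart is
\textbf{adapted} at $p$ if $p$ is the origin and $g$ is Euclidean at that point. Any chart
containing $p$ becomes adapted after an affine change of coordinates.

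Let $p$ be strongly isolated. In an adapted chart the dilation $s^{-1}V$ is stationary for
the metric with coefficients $g(s\,\cdot)$, which tends smoothly to the Euclidean metric as
$s\to0$. The two theorems give
\begin{equation}\label{eq:Blowup}
s^{-1}V\to|\bC|\quad\text{as }s\to0,\quad
\text{as varifolds in }\R^N\text{ and smoothly in }\R^N\setminus\{0\}.
\end{equation}
In particular $V$ is smooth, with multiplicity one, in a punctured neighborhood of $p$.
Moreover $\bC$ is not a plane, since otherwise Theorem \ref{thm:Allard} would make $p$ a
regular point.

\begin{definition}\label{def:Pair}
We call $(g,\Sigma)$ a \textbf{singular pair} if $g\in\scG$ and $\Sigma=\Reg V$ for a
$g$-stationary integral $n$-varifold $V$ whose singular set is nonempty and consists of
strongly isolated points. We then write $\Sing\Sigma=\Sing V$.
\end{definition}

The set $\Sing\Sigma$ is compact and discrete, so $\Sing\Sigma=\{p_1,\dots,p_Q\}$. By the
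constancy theorem the multiplicity of $V$ is locally constant on $\Sigma$. Thus $\Sigma$ is
a smooth minimal submanifold, properly embedded in $M\setminus\Sing\Sigma$. It need not be
connected or orientable. Since $V=|\Sigma|$ near each $p_i$, multiplicities play no further
role. We denote by $\bC_i$ and $S_i$ the cone and the link at $p_i$.

Whenever a singular pair is fixed, we also fix pairwise disjoint adapted charts
$U_i\ni p_i$ and a smooth function $\rho:M\setminus\Sing\Sigma\to(0,1]$ equal to $|y|$ near
each $p_i$. Constants $C$ may depend on these data and on the weight $\tau$ chosen in
Section \ref{sec:Index}, but never on the parameters $T$, $\eps$, $\delta$ introduced below.

\subsection{The second variation on the ends}\label{subs:Ends}
Fix a singular pair. Let $\bV$ be the normal bundle of $\Sigma$, with connection
$\nabla^\perp$, and let $\II$ be the second fundamental form. The second variation of area
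is the form
\begin{equation}\label{eq:SecondVar}
B(u,\varphi)=\int_\Sigma\big(\langle\nabla^\perp u,\nabla^\perp\varphi\rangle
-\langle\cW u,\varphi\rangle\big)\dS,
\end{equation}
where, for an orthonormal basis $e_1,\dots,e_n$ of the tangent space,
\[
\cW u=\sum_{\alpha,\beta}\langle\II(e_\alpha,e_\beta),u\rangle\II(e_\alpha,e_\beta)
+\sum_\alpha\big(R_g(u,e_\alpha)e_\alpha\big)^\perp .
\]

Each link is minimal in $\Sph^{N-1}$. Let $S$ be the disjoint union of $S_1,\dots,S_Q$, and
let
\[
L_S=\Delta^\perp_S+\langle\II_S,\cdot\,\rangle\II_S+(n-1)
\]
be the Jacobi operator of the links, acting on their normal bundles in the sphere. Choose an
$L^2$-orthonormal basis of eigensections $\sigma_j$, with $L_S\sigma_j=-\lambda_j\sigma_j$
and $\lambda_1\leq\lambda_2\leq\dots$. The Morse index $\ind(S_i)$ is the number of negative
eigenvalues of $-L_{S_i}$. We set
\[
m=\sum_{i=1}^Q\ind(S_i),
\]
so that $\lambda_j<0$ exactly when $j\leq m$.

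Write $y=e^{-t}\theta$, with $(t,\theta)\in\R\times\Sph^{N-1}$. In these coordinates the
punctured cones become $\R\times S$, and their normal bundle is the pullback of that of $S$.
Expand normal sections as $u=\sum_ju_j(t)\sigma_j$, and let a dot denote $\partial_t$. The
induced metric is $e^{-2t}(dt^2+g_S)$, so on the Euclidean cones the form
\eqref{eq:SecondVar} reads
\begin{equation}\label{eq:ConeForm}
\sum_j\int\big(\dot u_j\dot\varphi_j+(\lambda_j+n-1)u_j\varphi_j\big)e^{(2-n)t}\,dt .
\end{equation}

By \eqref{eq:Blowup}, for some large $t_0$ the ends $\Sigma\cap\{t\geq t_0\}$ are normal
graphs over $[t_0,\infty)\times S$, in the product metric of $\R\times\Sph^{N-1}$, of a
section that tends to zero with all its derivatives as $t\to\infty$. We use this graph to
identify the ends with $[t_0,\infty)\times S$, so that $\rho=e^{-t}$ there. We identify
$\bV$ on the ends with the normal bundle of the cones by orthogonal projection in $\R^N$.
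Then:
\begin{equation}\label{eq:Asymptotic}
\parbox{0.85\textwidth}{as $t\to\infty$, the metric $\rho^{-2}g|_\Sigma$, the fibre metric
and the connection of $\bV$, and the endomorphism $\rho^2\cW$ converge uniformly to the
corresponding objects of the Euclidean cones.}
\end{equation}
For the same reason
\begin{equation}\label{eq:Bounds}
|\nabla\rho|+\rho|\II|+\rho^2|\cW|\leq C,\qquad
\int_\Sigma\rho^{\,q-n}\dS<\infty\quad\text{for every }q>0 .
\end{equation}

The following lower bound goes back to Simons \cite{Sim68}.

\begin{lemma}\label{lem:Simons}
The number $1-n$ is an eigenvalue of $-L_{S_i}$ of multiplicity at least $N$. In particular
$\ind(S_i)\geq N$.
\end{lemma}

\begin{proof}
Translations preserve minimality, so for $v\in\R^N$ the normal part $v^\perp$ is a Jacobi
field on $\bC_i\setminus\{0\}$. It does not depend on $t$, so by \eqref{eq:ConeForm} it only
involves eigensections with $\lambda_j=1-n$. It remains to see that $v\mapsto v^\perp$ is
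injective. Suppose $v\neq0$ is everywhere tangent to $\bC_i\setminus\{0\}$. Then $\bC_i$
contains the line parallel to $v$ through each point of $\bC_i\setminus\R v$. These points
are dense in $\bC_i$ because $n\geq2$, so $\bC_i+v=\bC_i$. As $\bC_i$ is smooth near $v$, it
is then smooth near $0$, hence a plane. This was excluded above.
\end{proof}

\subsection{Functional spaces}
The scale-invariant first jet of a normal section $u$ is
\[
Ju=(u/\rho,\nabla^\perp u),\qquad\text{a section of }\bV\oplus(T^*\Sigma\otimes\bV).
\]
For $\tau\in\R$, let $W_\tau$ be the Hilbert space of sections
$u\in W^{1,2}_{loc}(\Sigma;\bV)$ with
\[
\|u\|_{W_\tau}^2=\int_\Sigma|Ju|^2\rho^{\,2-2\tau-n}\dS<\infty .
\]
Since $|\nabla\rho|\leq C$, multiplication by $\rho^\tau$ is an isomorphism $W_0\to W_\tau$.
Cutting off between the levels $\rho=s$ and $\rho=2s$, and letting $s\to0$, shows that
$C_c^\infty(\Sigma;\bV)$ is dense in $W_\tau$.

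Put $\tau^*=2-n-\tau$. The weights in the norms of $W_\tau$ and $W_{\tau^*}$ are reciprocal,
so for every section $b$ of $\bV\oplus(T^*\Sigma\otimes\bV)$,
\begin{equation}\label{eq:CS}
\int_\Sigma|b|\,|J\varphi|\dS\leq
\Big(\int_\Sigma|b|^2\rho^{\,2-2\tau-n}\dS\Big)^{1/2}\|\varphi\|_{W_{\tau^*}} .
\end{equation}
In particular, by \eqref{eq:Bounds}, the form $B$ is bounded on $W_\tau\times W_{\tau^*}$.

\section{The Fredholm index of the second variation}\label{sec:Index}

We keep the singular pair fixed and choose $\tau\in(0,1)$ so close to $1$ that
\begin{equation}\label{eq:Tau}
0<\kappa:=(1-\tau)(n-1+\tau)<|\lambda_m| .
\end{equation}
Let
\[
X=W_\tau,\qquad Y=(W_{\tau^*})^*,\qquad \cL:X\to Y,\quad\cL u=B(u,\cdot\,).
\]
Up to sign, $\cL$ is the weak form of the Jacobi operator of $\Sigma$.

\begin{theorem}\label{thm:Index}
The operator $\cL$ is Fredholm, of index $-m$.
\end{theorem}

Each negative eigenvalue of the links contributes through the following fact.

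\begin{lemma}\label{lem:ODE}
If $\omega>0$ and $c<0$, then
$P=-\partial_t^2+2\omega\partial_t+c:H^1_0(0,\infty)\to H^{-1}(0,\infty)$ is injective, and
its range is closed of codimension one.
\end{lemma}

\begin{proof}
We may complexify. The roots $\mu_1,\mu_2$ of $\mu^2-2\omega\mu-c$ have positive sum and
product, hence positive real parts, and $P=(-\partial_t+\mu_1)(\partial_t-\mu_2)$. When
$\operatorname{Re}\mu>0$, the maps $\partial_t-\mu:H^1\to L^2$ and
$\partial_t+\mu:H^1_0\to L^2$ are isomorphisms, with respective inverses
\[
f\mapsto-\int_t^\infty e^{\mu(t-s)}f(s)\,ds,\qquad
f\mapsto\int_0^te^{-\mu(t-s)}f(s)\,ds .
\]
So $\partial_t-\mu_2$ maps $H^1_0$ isomorphically onto a closed hyperplane of $L^2$. The map
$-\partial_t+\mu_1:L^2\to H^{-1}$ is the transpose of $\partial_t+\mu_1:H^1_0\to L^2$, and is
therefore an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Index}]
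We regard a bounded bilinear form on a Hilbert space as an operator from that space to its
dual. It suffices to prove the assertion for the form
$\tilde B(v,\psi)=B(\rho^\tau v,\rho^{\tau^*}\psi)$ on $W_0$.

\smallskip
\emph{Step 1: a model form.} For $T\geq t_0$ let $\Sigma_T$ be the compact manifold obtained
by removing $(T,\infty)\times S$ from $\Sigma$, and put
\begin{align*}
(v,\psi)_{\Sigma_T}&=\int_{\Sigma_T}\langle Jv,J\psi\rangle\rho^{2-n}\dS,\\
\|v\|_T^2&=(v,v)_{\Sigma_T}+\sum_j\int_T^\infty\big(\dot v_j^2+(1+|\lambda_j|)v_j^2\big)dt .
\end{align*}
By \eqref{eq:Asymptotic}, $\|\cdot\|_T$ is a Hilbert norm equivalent to that of $W_0$, with
constants independent of $T$. We use it for the rest of the proof.

Substitute $u=e^{-\tau t}v$ and $\varphi=e^{-\tau^*t}\psi$ in \eqref{eq:ConeForm}. The
exponentials cancel. With $\omega=\tau+\frac{n-2}2>0$, and because
$\tau\tau^*+n-1=\kappa$, the $j$-th integrand becomes
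\begin{multline*}
(\dot v_j-\tau v_j)(\dot\psi_j-\tau^*\psi_j)+(\lambda_j+n-1)v_j\psi_j\\
=\dot v_j\dot\psi_j+\omega(\dot v_j\psi_j-v_j\dot\psi_j)+(\lambda_j+\kappa)v_j\psi_j
+\tfrac{n-2}2\,\partial_t(v_j\psi_j).
\end{multline*}
Accordingly we define
\[
B_T(v,\psi)=(v,\psi)_{\Sigma_T}+\sum_j\int_T^\infty
\big(\dot v_j\dot\psi_j+\omega(\dot v_j\psi_j-v_j\dot\psi_j)
+(\lambda_j+\kappa)v_j\psi_j\big)dt ,
\]
and write $\tilde B=B_T+R_T+K_T$. Here $R_T$ is the difference, over $\{t>T\}$, between the
form of $\Sigma$ and that of the cones. By \eqref{eq:Asymptotic}, $\|R_T\|\to0$ as
$T\to\infty$. The remainder $K_T$ consists of the boundary term
$-\frac{n-2}2\sum_jv_j(T)\psi_j(T)$ and of integrals over $\Sigma_T$ in which at most one of
$v,\psi$ is differentiated. The restriction maps from $W_0$ to $L^2(\Sigma_T)$ and to
$L^2(\partial\Sigma_T)$ are compact, so $K_T$ is compact.

\smallskip
\emph{Step 2: the index of the model.} Let
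$\cH_T=\{v\in W_0:v_1(T)=\dots=v_m(T)=0\}$, a closed subspace of finite codimension. It is
the direct sum of
\begin{align*}
\cH_T^+&=\{v\in W_0: v_j=0\text{ on }[T,\infty)\text{ for }j\leq m\},\\
\cH_T^-&=\{v\in W_0: v=0\text{ on }\Sigma_T,\ v_j=0\text{ on }[T,\infty)\text{ for }j>m\}
\cong H^1_0(T,\infty)^m .
\end{align*}
The summands are orthogonal, and $B_T$ is block diagonal with respect to them. On $\cH_T^+$
we have $B_T(v,v)\geq\min\{1,\kappa\}\|v\|_T^2$, since $\lambda_j\geq0$ for $j>m$. This block
is thus an isomorphism, by the Lax--Milgram theorem. On $\cH_T^-$ the form $B_T$ is the
direct sum of the operators $-\partial_t^2+2\omega\partial_t+\lambda_j+\kappa$ for $j\leq m$.
Lemma \ref{lem:ODE} applies to each of them by \eqref{eq:Tau}, and up to a translation they
do not depend on $T$. Hence $B_T:\cH_T\to\cH_T^*$ has index $-m$ and satisfies
$\|B_Tv\|\geq c_0\|v\|_T$, with $c_0>0$ independent of $T$.

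\smallskip
\emph{Step 3: conclusion.} Fix $T$ with $\|R_T\|<c_0$. The operators
$B_T+sR_T:\cH_T\to\cH_T^*$, $0\leq s\leq1$, are bounded below, hence semi-Fredholm. The
index of semi-Fredholm operators is locally constant and is unchanged by compact
perturbations \cite[Chapter IV, \S5]{Kat76}. So the restriction of $\tilde B$ to
$\cH_T\times\cH_T$ is Fredholm of index $-m$. This restriction is $\iota^*\tilde B\iota$,
where $\iota:\cH_T\to W_0$ is the inclusion. Since $\iota$ and $\iota^*$ are Fredholm with
opposite indices, $\tilde B$ is also Fredholm of index $-m$.
\end{proof}

\section{Meagerness of the metrics with links of large index}\label{sec:Meager}

This section is devoted to the following result.

\begin{theorem}\label{thm:Meager}
The metrics $g$ that occur in some singular pair $(g,\Sigma)$ with $m>NQ$ form a meager
subset of $\scG$.
\end{theorem}

\subsection{Persistence sets}\label{subs:Persistence}
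Fix a singular pair $(g,\Sigma)$, and a function $\chi\in C_c^\infty(\R^N)$ equal to $1$ on
the unit ball. For small $a=(a_1,\dots,a_Q)\in\R^{NQ}$, define a diffeomorphism $\Phi_a$ of
$M$ by $\Phi_a(y)=y+\chi(y)a_i$ in the adapted chart $U_i$, and as the identity outside
these charts. It depends smoothly on $a$, so for small $a,a'$ and all $k\in\scT$,
\begin{equation}\label{eq:Pullback}
\|\Phi_a^*k\|_{C^3}\leq C\|k\|_{C^3},\qquad
\|\Phi_a^*k-\Phi_{a'}^*k\|_{C^3}\leq C|a-a'|\,\|k\|_{C^4}.
\end{equation}
For a normal section $u$, let $F_u:\Sigma\to M$ be the map $F_u(x)=\exp_x(u(x))$. The
exponential map is always that of $g$.

\begin{definition}\label{def:Persistence}
For small $\delta>0$, the \textbf{persistence set} $\scP_\delta(g,\Sigma)$ consists of the
metrics $g'\in\scG$ for which there are $a\in\R^{NQ}$ and $u\in C^\infty(\Sigma;\bV)$ such
that
\[
\|g'-g\|_{C^4}\leq\delta,\qquad|a|\leq\delta,\qquad\sup_\Sigma|Ju|\leq\delta,
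\]
and $F_u$ is a minimal immersion into $(M,\Phi_a^*g')$.
\end{definition}

We do not ask $Ju$ to decay at the singular points, so the tangent cones are free to vary.

\begin{proposition}\label{pro:Local}
If $m>NQ$, then $\scP_\delta(g,\Sigma)$ is nowhere dense in $\scG$ for all sufficiently
small $\delta>0$.
\end{proposition}

To state the covering result, fix a countable base for the topology of $M$ whose members are
equipped with charts onto $\R^N$. Given a tuple $\bU=(U_1,\dots,U_Q)$ of pairwise disjoint
members, let $\cM(\bU)$ be the set of singular pairs with exactly one singular point in each
$U_i$ and no others. There are countably many such tuples, and every singular pair belongs
to some $\cM(\bU)$. For a pair in $\cM(\bU)$ we take adapted charts that differ from the
given charts of $U_1,\dots,U_Q$ by affine maps. Let $\Pi(g,\Sigma)=g$.

\begin{proposition}\label{pro:Cover}
The set $\cM(\bU)$ carries a separable metrizable topology with the following property. For
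each $(g,\Sigma)\in\cM(\bU)$ and each small $\delta>0$, some neighborhood of $(g,\Sigma)$ is
mapped by $\Pi$ into $\scP_\delta(g,\Sigma)$.
\end{proposition}

\subsection{The difference of two minimal graphs}\label{subs:Difference}
We first write down the area integrand. Regard $\exp$ as a map $TM\to M$, and use the
Levi-Civita connection of $g$ to identify $T_{(x,w)}TM$ with $T_xM\oplus T_xM$. Let
$x\in\Sigma$, let $e_1,\dots,e_n$ be an orthonormal basis of $T_x\Sigma$, and let
$\zeta=(z,\xi)\in\bV_x\oplus(T_x^*\Sigma\otimes\bV_x)$. For $h\in\scT$ define an $n\times n$
matrix by
\[
G_x(h,\zeta)_{\alpha\beta}=(\exp^*h)_{(x,\rho z)}(Z_\alpha,Z_\beta),\qquad
Z_\alpha=\Big(e_\alpha,\ \xi(e_\alpha)
-\sum_\beta\langle\rho\II(e_\alpha,e_\beta),z\rangle e_\beta\Big).
\]
If $\zeta=Ju(x)$, then $Z_\alpha=(e_\alpha,\nabla_{e_\alpha}u)$ is the derivative of
$u:\Sigma\to TM$ along $e_\alpha$. So $G_x(h,Ju(x))$ is the matrix of $F_u^*h$ at $x$. When
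$h$ is a metric, the area element of $F_u$ is therefore $\cA_x(h,Ju(x))\dS$, where
$\cA_x=\sqrt{\det G_x}$.

The matrix $G_x$ is linear in $h$, and $G_x(g,0)$ is the identity. The manifold $M$ is
compact, $\rho\leq1$ and $\rho|\II|\leq C$. Hence, for $|\zeta|\leq1$, the matrix $G_x$ and
its $\zeta$-derivatives up to order three are bounded by $C\|h\|_{C^3}$, uniformly in $x$. It
follows that there is $\eps_0>0$ such that, on the convex set where
$\|h-g\|_{C^3}\leq\eps_0$ and $|\zeta|\leq\eps_0$, the eigenvalues of $G_x$ are at least
$1/2$ and
\begin{equation}\label{eq:Integrand}
\text{the derivatives of $\cA_x$ in $(h,\zeta)$ up to order three are bounded uniformly
in $x$.}
\end{equation}
Here increments of $h$ are measured in the $C^3$ norm.

Since $\tau<1$, \eqref{eq:Bounds} shows that the weight defining $X$ is integrable:
\begin{equation}\label{eq:Finite}
\int_\Sigma\rho^{\,2-2\tau-n}\dS<\infty,\qquad\text{and so}\qquad
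\|u\|_X\leq C\sup_\Sigma|Ju| .
\end{equation}
By \eqref{eq:CS}, \eqref{eq:Integrand} and \eqref{eq:Finite}, the formula
\[
(\cD k)(\varphi)=\int_\Sigma\partial_h\partial_\zeta\cA_x(g,0)[k,J\varphi]\dS
\]
defines a linear map $\cD:\scT\to Y$ with $\|\cD k\|_Y\leq C\|k\|_{C^3}$. We also have
\[
(\cL u)(\varphi)=\int_\Sigma\partial^2_\zeta\cA_x(g,0)[Ju,J\varphi]\dS .
\]
Indeed, for compactly supported smooth sections this is the second variation formula, and
both sides are continuous on $W_\tau\times W_{\tau^*}$.

\begin{lemma}\label{lem:Taylor}
Let $0<\eps\leq\eps_0$. For $\ell=1,2$, let $h_\ell\in\scG$ and
$u_\ell\in C^\infty(\Sigma;\bV)$ satisfy $\|h_\ell-g\|_{C^3}\leq\eps$ and
$\sup|Ju_\ell|\leq\eps$, and suppose that $F_{u_\ell}$ is minimal for $h_\ell$. Then
$u_1,u_2\in X$ and
\[
\|\cL(u_1-u_2)+\cD(h_1-h_2)\|_Y\leq C\eps\big(\|u_1-u_2\|_X+\|h_1-h_2\|_{C^3}\big).
\]
\end{lemma}

\begin{proof}
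The first claim follows from \eqref{eq:Finite}. Put $w=u_1-u_2$, $k=h_1-h_2$ and
\[
b=\partial_\zeta\cA_x(h_1,Ju_1)-\partial_\zeta\cA_x(h_2,Ju_2)
-\partial_\zeta^2\cA_x(g,0)[Jw,\cdot\,]-\partial_h\partial_\zeta\cA_x(g,0)[k,\cdot\,].
\]
By \eqref{eq:Integrand}, along the segment from $(h_2,Ju_2(x))$ to $(h_1,Ju_1(x))$ the
differential of $\partial_\zeta\cA_x$ stays within $C\eps$ of its value at $(g,0)$. Therefore
\[
|b|\leq C\eps\big(|Jw|+\|k\|_{C^3}\big)\quad\text{at every point of }\Sigma .
\]
Let $\varphi\in C_c^\infty(\Sigma;\bV)$. The integral of
$\partial_\zeta\cA_x(h_\ell,Ju_\ell)[J\varphi]$ is the first variation of $h_\ell$-area along
$s\mapsto F_{u_\ell+s\varphi}$, so it vanishes. Thus
$(\cL w+\cD k)(\varphi)=-\int_\Sigma b[J\varphi]\dS$. The estimate now follows from
\eqref{eq:CS}, \eqref{eq:Finite} and the density of $C_c^\infty$ in $W_{\tau^*}$.
\end{proof}

\begin{lemma}\label{lem:Cokernel}
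There is a linear subspace $\cE\subset\{fg:f\in C^\infty(M)\}$, of dimension
$\dim\Ker\cL+m$, that $\cD$ maps isomorphically onto a complement of $\cL(X)$ in $Y$.
\end{lemma}

\begin{proof}
Let $w\in C_c^\infty(\Sigma;\bV)$. Since $\Sigma$ is embedded, there is $f\in C^\infty(M)$
with $f=0$ and $\nabla f=w$ along $\Sigma$: cut off the function
$\exp_x(z)\mapsto\langle w(x),z\rangle$ in a thin tubular neighborhood. Differentiating the
identity
\[
\cA_x\big((1+sf)g,\zeta\big)=\big(1+sf(\exp_x(\rho z))\big)^{n/2}\cA_x(g,\zeta)
\]
in $s$ and $\zeta$ gives $\cD(fg)(\varphi)=\frac n2\int_\Sigma\langle w,\varphi\rangle\dS$. No
nonzero element of the Hilbert space $W_{\tau^*}$ is annihilated by all these functionals.
So the linear space $\{\cD(fg):f\in C^\infty(M)\}$ is dense in $Y$. It therefore projects onto
the quotient $Y/\cL(X)$, which has finite dimension $\dim\Ker\cL+m$ by Theorem
\ref{thm:Index}. Let $\cE$ be spanned by lifts of a basis.
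\end{proof}

\subsection{The dimension count}

\begin{proof}[Proof of Proposition \ref{pro:Local}]
Let $\pi:X\to\Ker\cL$ be the orthogonal projection, and let $\cE$ be as in Lemma
\ref{lem:Cokernel}. The map $(w,k)\mapsto(\cL w+\cD k,\pi w)$ is a continuous linear bijection
from $X\times\cE$ to $Y\times\Ker\cL$. By the open mapping theorem,
\begin{equation}\label{eq:Linear}
\|w\|_X+\|k\|_{C^4}\leq C\big(\|\cL w+\cD k\|_Y+\|\pi w\|_X\big)
\qquad(w\in X,\ k\in\cE).
\end{equation}
For each $g'\in\scP_\delta=\scP_\delta(g,\Sigma)$ choose $(a,u)$ as in Definition
\ref{def:Persistence}, and set
\[
\Lambda(g')=(a,\pi u)\in\R^{NQ}\times\Ker\cL .
\]
The map $\Lambda$ is bounded, by \eqref{eq:Finite}. We claim that, for small $\delta$,
\begin{equation}\label{eq:Key}
\|k\|_{C^4}\leq C\big(|\Lambda(g_1)-\Lambda(g_2)|+\|g_1-g_2-k\|_{C^3}\big)
\qquad(g_1,g_2\in\scP_\delta,\ k\in\cE).
\end{equation}

Let $(a^\ell,u_\ell)$ be the data chosen for $g_\ell$. Put $h_\ell=\Phi_{a^\ell}^*g_\ell$,
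$w=u_1-u_2$ and $r=h_1-h_2-k$. Then
\[
r=\Phi_{a^1}^*(g_1-g_2-k)+(\Phi_{a^1}^*k-k)+(\Phi_{a^1}^*g_2-\Phi_{a^2}^*g_2),
\]
so \eqref{eq:Pullback} gives
\[
\|r\|_{C^3}\leq C\big(\|g_1-g_2-k\|_{C^3}+\delta\|k\|_{C^4}+|a^1-a^2|\big).
\]
It also gives $\|h_\ell-g\|_{C^3}\leq C\delta$. For small $\delta$ we may thus apply Lemma
\ref{lem:Taylor} with $\eps=C\delta$, and obtain
\[
\|\cL w+\cD k\|_Y\leq\|\cL w+\cD(h_1-h_2)\|_Y+\|\cD r\|_Y
\leq C\delta\big(\|w\|_X+\|k\|_{C^4}\big)+C\|r\|_{C^3}.
\]
Inserting the last two estimates into \eqref{eq:Linear}, we find
\[
\|w\|_X+\|k\|_{C^4}\leq C\delta\big(\|w\|_X+\|k\|_{C^4}\big)
+C\big(|\Lambda(g_1)-\Lambda(g_2)|+\|g_1-g_2-k\|_{C^3}\big).
\]
Since $\|w\|_X$ is finite, the first term on the right can be absorbed once
$C\delta\leq1/2$. This proves \eqref{eq:Key}.

Suppose now that the closure of $\scP_\delta$ in $\scG$ has an interior point $\bar g$. Then
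this closure contains $\bar g+\Omega$ for some open ball $\Omega\subset\cE$ around $0$. For
each $k\in\Omega$ choose a sequence in $\scP_\delta$ that converges to $\bar g+k$. As
$\Lambda$ is bounded and its target has finite dimension, we may assume that $\Lambda$
converges along this sequence, to a limit $\bar\Lambda(k)$. Apply \eqref{eq:Key} to the
sequences chosen for $k$ and $k'$, and to the tensor $k-k'$. In the limit,
\[
\|k-k'\|_{C^4}\leq C|\bar\Lambda(k)-\bar\Lambda(k')|\qquad(k,k'\in\Omega).
\]
So $\Omega$ is the image of a subset of $\R^{NQ}\times\Ker\cL$ under a Lipschitz map, namely
the inverse of $\bar\Lambda$. Lipschitz maps do not increase Hausdorff dimension, whence
\[
\dim\Ker\cL+m=\dim\cE\leq NQ+\dim\Ker\cL .
\]
This contradicts $m>NQ$.
\end{proof}

\subsection{Blow-up paths}

\begin{proof}[Proof of Proposition \ref{pro:Cover}]
\emph{Step 1: the topology.} Let $\cV(M)$ and $\cV(\R^N)$ be the spaces of $n$-varifolds in
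$M$ and in $\R^N$, with the topology of varifold convergence. They are spaces of positive
Radon measures on second countable, locally compact spaces, so they are separable and
metrizable. Fix a compatible distance on $\cV(\R^N)$. The space $C([0,1];\cV(\R^N))$ with the
uniform distance is then separable as well. (Embed $\cV(\R^N)$ isometrically in a separable
Banach space, where polygonal paths are dense, and recall that subspaces of separable metric
spaces are separable.)

Given $(g,\Sigma)\in\cM(\bU)$, use the fixed chart of $U_i$ and Euclidean area to define
\[
\gamma_i(s)=\big|s^{-1}\big((\Sigma\cap U_i)-p_i\big)\big|\quad(0<s\leq1),
\qquad\gamma_i(0)=|\bC_i| .
\]
This path in $\cV(\R^N)$ is clearly continuous on $(0,1]$, and it is continuous at $0$ by
\eqref{eq:Blowup}. We give $\cM(\bU)$ the topology induced by the injection
\[
(g,\Sigma)\mapsto\big(g,|\Sigma|,(p_i,\gamma_i)_{i=1}^Q\big)\in
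\scG\times\cV(M)\times\prod_{i=1}^Q\Big(U_i\times C\big([0,1];\cV(\R^N)\big)\Big).
\]
It is separable and metrizable. To finish, it suffices to show that if
$(g_j,\Sigma_j)\to(g,\Sigma)$ in this topology, then $g_j\in\scP_\delta(g,\Sigma)$ for all
large $j$.

\smallskip
\emph{Step 2: smooth convergence at every scale.} Pass to the charts adapted to
$(g,\Sigma)$. Let $a^j\in\R^{NQ}$ list the coordinates of the singular points of $\Sigma_j$,
so that $a^j\to0$. The submanifold $\Sigma_j'=\Phi_{a^j}^{-1}(\Sigma_j)$ is properly embedded
in $M\setminus\Sing\Sigma$ and is minimal for $h_j=\Phi_{a^j}^*g_j$. We have $h_j\to g$
smoothly and $|\Sigma'_j|\to|\Sigma|$. By Theorem \ref{thm:Allard},
\begin{equation}\label{eq:Away}
\Sigma_j'\to\Sigma\quad\text{smoothly in }M\setminus\Sing\Sigma .
\end{equation}

Now let $s_j\to0$ be positive, possibly defined only along a subsequence. The paths
$\gamma_i^j$ of $\Sigma_j$ converge uniformly to the continuous path $\gamma_i$, so
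$\gamma_i^j(s_j)\to\gamma_i(0)$. In the unit ball of the $i$-th adapted chart, $\Sigma_j'$ is
the translate $\Sigma_j-a_i^j$. The change of chart was affine, so we conclude that
$|s_j^{-1}\Sigma_j'|\to|\bC_i|$. The rescaled metrics $h_j(s_j\,\cdot)$ tend smoothly to the
Euclidean metric. By Theorem \ref{thm:Allard} and \eqref{eq:Blowup},
\begin{equation}\label{eq:Near}
s_j^{-1}\Sigma_j'\to\bC_i\quad\text{and}\quad s_j^{-1}\Sigma\to\bC_i
\qquad\text{smoothly in }\R^N\setminus\{0\}.
\end{equation}

\smallskip
\emph{Step 3: the graph.} Choose $\eta\in(0,1/2)$ so that, for each $x\in\Sigma$, the normal
disc
\[
D_x=\{\exp_x(z):z\in\bV_x,\ |z|\leq\eta\rho(x)\}
\]
is embedded and meets $\overline\Sigma$ only at $x$, and so that the same is true of the
Euclidean cones $\bC_i$, with $\rho=|y|$. This is possible on the cones by homogeneity, then
near the points $p_i$ by \eqref{eq:Blowup}, and on the rest of $\Sigma$ by compactness.

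Call $x\in\Sigma$ \emph{$j$-good} if two conditions hold. First, $\Sigma_j'$ meets $D_x$ in
exactly one point, which is interior to $D_x$, and the intersection is transverse. The
implicit function theorem then gives a smooth normal section $u_j$ near $x$ whose graph lies
in $\Sigma_j'$ and passes through that point. Second, $|Ju_j(x)|\leq\delta$. Both conditions
are unaffected when lengths and $\rho$ are rescaled by the same factor.

We claim that for large $j$ every point is $j$-good. Otherwise there are, along a
subsequence, points $x_j$ that are not $j$-good and converge to some $x\in\overline\Sigma$. If
$x\in\Sigma$, then the discs $D_{x_j}$ converge smoothly to $D_x$, which meets $\Sigma$ only at
$x$, and transversally. By \eqref{eq:Away} the first condition holds at $x_j$ for large $j$,
and $|Ju_j(x_j)|\to0$. This is a contradiction. If $x=p_i$, dilate by $s_j^{-1}$, where
$s_j=\rho(x_j)$. Along a further subsequence $s_j^{-1}x_j$ converges to a point of $S_i$, and
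the dilated discs converge smoothly to the normal disc of $\bC_i$ at that point. Now
\eqref{eq:Near} gives the same contradiction.

For large $j$ the local sections agree on overlaps, because the intersection points are
unique. They define $u_j\in C^\infty(\Sigma;\bV)$ with $\sup|Ju_j|\leq\delta$ and
$F_{u_j}(\Sigma)\subset\Sigma_j'$. We may assume $\delta\leq\eps_0$, so $F_{u_j}$ is an
immersion. It is minimal for $\Phi_{a^j}^*g_j$, because $\Sigma_j'$ is minimal and has the same
dimension as $\Sigma$. Since $a^j\to0$ and $g_j\to g$, we get $g_j\in\scP_\delta(g,\Sigma)$ for
large $j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Meager}}
Fix $\bU$, and let $\cM^+(\bU)\subset\cM(\bU)$ be the set of pairs with $m>NQ$. By
Propositions \ref{pro:Local} and \ref{pro:Cover}, each point of $\cM^+(\bU)$ has an open
neighborhood in $\cM(\bU)$ whose image under $\Pi$ is nowhere dense. Every subspace of a
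separable metrizable space has the Lindel\"of property, so countably many of these
neighborhoods cover $\cM^+(\bU)$. Thus $\Pi(\cM^+(\bU))$ is meager. So is the union of these
sets over the countably many tuples $\bU$. \qed

\section{Proof of the main results}\label{sec:Proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Apply Theorem \ref{thm:Meager} for each $n\in\{2,\dots,N-1\}$. We obtain countably many
closed, nowhere dense subsets of $\scG$ whose union contains the metric of every singular
pair with $m>NQ$. Let $\scG_0$ be the intersection of their complements.

Let $g\in\scG_0$, and let $V$ be a $g$-stationary integral $n$-varifold for which neither (i)
nor (ii) holds. Then $(g,\Reg V)$ is a singular pair, and so
\[
\sum_{i=1}^Q\ind(S_i)\leq NQ .
\]
By Lemma \ref{lem:Simons} each of the $Q$ summands is at least $N$. Hence each equals $N$,
which is (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Codim1}]
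Suppose there is a singular point, with link $S_i$. This is a closed embedded minimal
hypersurface of $\Sph^{N-1}$. It is two-sided, and it is connected by Frankel's theorem that
any two closed minimal hypersurfaces of a round sphere intersect \cite{Fra66}. So $-L_{S_i}$
is a scalar Schr\"odinger operator on a connected manifold, and its lowest eigenvalue is
simple. By Lemma \ref{lem:Simons} the eigenvalue $1-n$ has multiplicity at least $N$, so it is
not the lowest one. Thus $\ind(S_i)\geq N+1$, which contradicts Theorem \ref{thm:Main}.
\end{proof}

\begin{remark}\label{rem:Conformal}
Theorem \ref{thm:Main} remains true when $\scG$ is replaced by any one conformal class of
smooth metrics. Indeed, the space $\cE$ of Lemma \ref{lem:Cokernel} consists of multiples of
$g$ by functions, so $\bar g+\Omega$ lies in the conformal class of $g$ whenever $\bar g$ does.
The proof of Proposition \ref{pro:Local} therefore shows that $\scP_\delta(g,\Sigma)$ meets
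that class in a relatively nowhere dense set. One then applies the Lindel\"of property to the
pairs in $\cM^+(\bU)$ whose metric lies in the class.
\end{remark}

\end{document}
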